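\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bin}{\mathrm{bin}}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator{\Rank}{Rank}
\DeclareMathOperator{\logit}{logit}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{The Exact Efficiency of Ranking-Based Two-Sample Tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

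\begin{document}
\maketitle

\begin{abstract}
A \textit{ranking-based} two-sample test learns a scoring function on part of the data and runs a rank test on the rest. We determine how much this design can lose against an arbitrary test. Given any test of level $\alpha$ based on $N$ observations, on any space, we construct a ranking-based test of level $\alpha$ based on $(e/(e-1)+\varepsilon)N$ observations that is as powerful at every alternative, up to an error polynomially small in $\alpha$. It uses one split, chosen by a stopping rule, and one linear rank statistic. The constant cannot be lowered, so the worst-case efficiency of the approach at small levels is exactly $1-1/e$. Two features are both needed to exceed $1/2$: the split must depend on the data, and the learner must see the unlabelled test points. When $k$ successive rankings are tested, the efficiency is exactly $1-1/\mu(k)$, where $\mu$ is the renewal function of the uniform law, and it is exactly $k/(k+1)$ if the splits are fixed in advance. The proofs rest on an area theorem, which turns any test into a learner whose learning curve has area nearly $\log(1/\alpha)$. The power bounds are nonasymptotic and do not depend on the dimension.
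\end{abstract}

\section{Introduction}

In the \textit{two-sample problem}, one observes independent i.i.d.\ samples $\{\mathbf X_1,\ldots,\mathbf X_n\}$ and $\{\mathbf Y_1,\ldots,\mathbf Y_m\}$ with unknown distributions $G$ and $H$ on a space $\mathcal Z$, and tests $\cH_0:G=H$ against $\cH_1:G\ne H$. On the real line, rank tests owe their standing to two facts. Their null distribution is known exactly, and their worst-case cost is known too: in location models, the efficiency of Wilcoxon's test relative to Student's never falls below $0.864$, see \cite{HL56}.

Cl\'emen\c{c}on, Limnios and Vayatis \cite{CLV23}, following \cite{CDV09}, carried the first fact over to any dimension. They learn an order on $\mathcal Z$ from part of the data by bipartite ranking, and apply a linear rank test to the other part. They bound the type-II error when the scoring functions form a VC class, and they end with two open problems: how to divide the data between the two steps, and how to combine several score-generating functions. Behind both lies the missing counterpart of the second fact. \textit{How many more observations does one need if one insists on learning a ranking first and testing it afterwards?} The cost of data splitting has been discussed since \cite{Cox75}. As far as we know, it has been computed only for particular models and statistics.

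This article gives the exact answer at small levels, with no assumption on the space, the alternatives or the competing test. The efficiency of ranking-based rank tests relative to \textit{all} tests is
\[
1-1/e\approx0.632 .
\]
It is attained by a simple rule: keep training until the validated evidence per observation, multiplied by the number of observations left, exceeds $\log(1/\alpha)$ by a small margin, and then run one linear rank test with a learned score-generating function. No other choice of the split point does better, even if made with hindsight, and neither does any combination of score-generating functions. This settles the two problems of \cite{CLV23} in the sense of worst-case efficiency. We also find the exact efficiency for every number $k$ of successive rankings. It tends to $1$ as $k$ grows.

Two structural results lead to these constants. First, every test yields a learner whose learning curve has area nearly $\log(1/\alpha)$ or more, with probability nearly the power of the test. Second, every nondecreasing step function is, up to scale, a ceiling on the learning curves of some two-sample problem in which a test collects the whole area. The statistical question thus reduces to fitting a staircase under a curve.

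Section \ref{sec:back} sets the notation, reviews earlier work and solves the staircase problem. Section \ref{sec:main} describes the procedure and states the power bounds. Section \ref{sec:lower} shows that they are sharp, and section \ref{sec:concl} lists what remains open. All proofs are in the Appendix.

\section{Background and Preliminaries}\label{sec:back}

The proportion $p\in(0,1)$ of positive observations is fixed throughout. We set $\pi(1)=p$, $\pi(0)=1-p$, and $\pi(y)=\prod_i\pi(y_i)$ for a binary vector $y$. We also set
\[
\kappa=1/\min(p,1-p),\qquad h=-p\log p-(1-p)\log(1-p),\qquad L=\log(1/\alpha).
\]
A \textit{block} $(t,t']$ is the set of integers $\{t+1,\ldots,t'\}$. The indicator of an event is written $\II\{\cdot\}$, and $\avg$ denotes an arithmetic mean.

\subsection{The Two-Sample Problem - Rank Tests and ROC Curves}

A test \textit{based on $N$ observations} is a measurable $[0,1]$-valued function $\psi$ of $n=\lfloor pN\rfloor$ `positive' observations drawn from $G$ and $m=N-n$ `negative' ones drawn from $H$. Its power is $\EE_{H,G}[\psi]$. It has level $\alpha$ if $\EE_{F,F}[\psi]\le\alpha$ for every distribution $F$ on the measurable space $\mathcal Z$.

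Suppose that labelled observations are sorted by decreasing score, ties being broken by index. Their labels, $1$ for positive and $0$ for negative, form a binary word $w$. Let $C_w(l)$ be the number of ones among its first $l$ letters. The word carries the same information as the empirical ROC curve. We write $w'\succeq w$ if the two words have the same length and the same number of ones, and $C_{w'}\geq C_w$. This means that the ROC curve of $w'$ lies above that of $w$.

A \textit{rank statistic} is a function of $w$. It is \textit{monotone} if it is nondecreasing for $\succeq$. Examples are the AUC, the one-sided Kolmogorov--Smirnov statistic, and all linear rank statistics
\begin{equation}\label{eq:lin}
\widehat W^\phi=\sum_{i\ \mathrm{positive}}\phi\Big(\frac{\Rank(i)}{|w|+1}\Big)
\end{equation}
with a nondecreasing score-generating function $\phi$, where ranks increase with the score. The \textit{$p$-value} of a rank statistic at $w$ is the fraction of the rearrangements of $w$ at which the statistic is at least as large as at $w$.

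\subsection{Learning Before Testing - Earlier Results}

\noindent{\bf Particular models.} The efficiency of tests based on the held-out accuracy of linear discriminant analysis is computed in \cite{KRSW21}. For degenerate $U$-statistics, an even split costs a factor $\sqrt2$, see \cite{KR24}. Gerber, Han and Polyanskiy \cite{GHP23} show that classifier-accuracy tests reach the minimax sample complexity, up to constant or logarithmic factors, for discrete distributions, smooth densities and Gaussian sequences. On the negative side, data splitting is typically inadmissible in exponential families, see \cite{FST14}.

\medskip\noindent{\bf Choice of the split.} Stopping rules for the split have recently been proposed in multiple testing, see \cite{GLL26,Gui26}. In \cite{Gui26} the benchmark is the best fixed split for a given procedure. Here it is the best test of any kind.

\medskip\noindent{\bf Tests and predictors.} Sequential or batched label prediction gives valid two-sample tests, see \cite{LC18,PBNF22,PR23}. Such tests attain the optimal growth rate at each fixed alternative \cite{Ram26}, a regime in which the time spent learning is negligible. The device of showing the learner all unlabelled points while unveiling labels one by one is used in \cite{DRW22}. Conversely, a test defines a sequence of bets through its Doob martingale \cite{KvM25,HW26}, but the bet changes after every observation. The hybrid argument of \cite{Vad17,KL18} extracts a single predictor from a test. Its guaranteed advantage is of order $1/N$, and confirming such an advantage by held-out accuracy takes about $N^2$ observations.

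\subsection{Learning Curves - Where the Constants Come From}\label{sec:stair}

Here is an informal account. Measure time in units of $N$ observations and evidence in units of $L$. Let $\omega(t)$ be the rate at which a ranking trained up to time $t$ gathers evidence on new data. We shall see that a successful test provides a learner with $\int_0^1\omega\geq1$. Splitting $cN$ observations at time $t$ yields the evidence $(c-t)\omega(t)$. If this is less than $1$ for all $t<1$, then $1<\log(c/(c-1))$, which is false for $c=e/(e-1)$.

With $k$ rankings, the rectangle becomes a staircase. Let $\mu(x)$ be the expected number of independent uniform variables on $[0,1]$ needed for their sum to exceed $x$. Thus $\mu(x)=0$ for $x<0$, and
\begin{equation}\label{eq:mu}
\mu(x)=1+\int_{x-1}^x\mu(z)\,\dd z\qquad\text{for }x\geq0 .
\end{equation}
On $[0,\infty)$ the function $\mu$ is continuous and strictly increasing. One finds $\mu(1)=e$, $\mu(2)=e^2-e$ and $\mu(3)=e^3-2e^2+e/2$. Wald's identity gives $2k\le\mu(k)\le2k+2$. Set
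\[
c_k=\frac{\mu(k)}{\mu(k)-1}.
\]

\begin{proposition}\label{prop:stair}{\sc(Staircases)} Let $k\geq1$ and $t_{k+1}=c_k$.
\begin{itemize}
\item[(i)] For any bounded measurable $\omega$ on $[0,1)$, there are $0\le t_1<\dots<t_k<1$ such that $\sum_{j=1}^k(t_{j+1}-t_j)\,\omega(t_j)\geq\int_0^1\omega$.
\item[(ii)] There is a continuous nondecreasing $\omega_k:[0,\infty)\to[1/\mu(k),1]$ such that $\sum_{j=1}^k(t_{j+1}-t_j)\,\omega_k(t_j)\le\int_0^1\omega_k$ whenever $0\le t_1\le\dots\le t_k\le c_k$.
\end{itemize}
\end{proposition}

For $\omega=\II\{\cdot\geq a\}$, the sum is determined by the delay between $a$ and the next $t_j$. The proposition is therefore a form of the inspection game with linear loss solved by Diamond \cite{Dia82}, and we claim no novelty for it. A short direct proof is given in Appendix \ref{app:stair}.

\section{Ranking-based Rank Tests against Arbitrary Tests}\label{sec:main}

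We first define the family of procedures and single out one of them. We then compare their power with that of an arbitrary test.

\subsection{Method - Letting the Data Choose the Split}

Our tests are based on $T$ observations, of which $\lfloor pT\rfloor$ are positive. These are pooled and shuffled uniformly at random, which gives points $Z_1,\ldots,Z_T$ with labels $\xi_1,\ldots,\xi_T$. All points are visible from the start, and the labels are unveiled in order. Let $\cF_t$ be generated by $Z_1,\ldots,Z_T$, by $\xi_1,\ldots,\xi_t$ and by an independent random seed.

A \textit{learner} produces an $\cF_u$-measurable scoring function $\widehat s_u$ at each time $u\le T$. It is \textit{inductive} if $\widehat s_u$ depends only on $(Z_i,\xi_i)_{i\le u}$ and the seed. A \textit{held-out $p$-value} of a block $(t,t']$ is the $p$-value of a monotone rank statistic, computed on the observations of the block sorted by $\widehat s_u$ for some $u\le t$.

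\begin{definition}\label{def:split}{\sc($k$-split tests)} A test of level $\alpha$ is a \emph{$k$-split test} if, for some learner, it rejects only when there are at most $k$ disjoint blocks with held-out $p$-values whose product is at most $\alpha$. It is \emph{prescheduled} if the blocks are deterministic, and \emph{inductive} if the learner is.
\end{definition}

The definition is wide on purpose, since this strengthens the lower bounds. The blocks, the times $u$ and the statistics may all be chosen after seeing the data. Bonferroni combinations of several score-generating functions are included. So is every monotone rule for combining the $k$ $p$-values that is calibrated on independent uniforms, because its rejection region contains a box whose volume is their product. The test of \cite{CLV23} is an inductive prescheduled $1$-split test, except that it fixes the number of positives in each part.

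\medskip\noindent{\bf From forecasts to rank statistics.} A \textit{forecast at time $t$} is an $\cF_t$-measurable family $f=(f(i))_{i>t}$ in $[0,1]$ that is permuted accordingly when $Z_{t+1},\ldots,Z_T$ are permuted. One should read $f(i)$ as the predicted probability that $\xi_i=1$. Equal points receive equal values, so $f$ defines a scoring function. For a block $B\subset(t,T]$, set
\[
r_f(i)=\xi_i\frac{f(i)}p+(1-\xi_i)\frac{1-f(i)}{1-p},\qquad \Lambda_B(f)=\sum_{i\in B}\log r_f(i).
\]
When $0<f<1$, let $\phi(l/(|B|+1))$ be the $l$-th smallest of the numbers $\logit f(i)$, $i\in B$. This score-generating function is nondecreasing, and it is known before any label of $B$ is seen. The statistic \eqref{eq:lin} then equals $\sum_{i\in B}\xi_i\logit f(i)$. We denote its $p$-value by $P_B(f)$.

Forecasts will be shrunk slightly towards $p$. For $\lambda\in(0,1/2]$, put
\begin{equation}\label{eq:shrink}
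f^\flat=p+\rho\,(f-p),\qquad\text{where}\quad\rho=\frac{\kappa^{\beta}-1}{\kappa-1},\quad\beta=\frac{1-\lambda}{1+\lambda}.
\end{equation}
Since $\rho\le\beta$ and $\kappa\geq2$, we have $\lambda\le1-\rho\le4\lambda\log\kappa$. The procedure is given in Fig.~\ref{fig:proc}.

\begin{figure}[ht]
\fbox{\begin{minipage}{0.97\textwidth}
\begin{center}\textbf{Ranking-based Rank Test with a Stopped Split}\end{center}
{\bf Input.} The shuffled sample; a level $\alpha$; a margin $\varepsilon>0$; integers $J\geq2$ and $\Delta\geq 1$ with $(J+1)\Delta<T$; an algorithm producing forecasts. Take $\lambda=1/J$ in \eqref{eq:shrink}.

\smallskip
For $a=1,\ldots,J$, set $V_a=(a\Delta,(a+1)\Delta]$ and $B_a=((a+1)\Delta,T]$, and proceed as follows.
\begin{enumerate}
\item {\bf Ranking.} Compute a forecast $g_a$ at time $a\Delta$.
\item {\bf Validation.} Unveil the labels of $V_a$. Move on to $a+1$ unless
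\begin{equation}\label{eq:stop}
\frac{|B_a|}{\Delta}\,\Lambda_{V_a}(g_a)\geq\Big(1+\frac\varepsilon4\Big)\log\frac1\alpha .
\end{equation}
\item {\bf Rank test.} If \eqref{eq:stop} holds, stop. Reject $\cH_0$ if and only if $P_{B_a}(g_a^\flat)\le\alpha$.
\end{enumerate}
If \eqref{eq:stop} never holds, accept $\cH_0$.
\end{minipage}}
\caption{A $1$-split test. Only one rank test is performed, at the nominal level.}\label{fig:proc}
\end{figure}

\subsection{Theoretical Guarantees - Nonasymptotic Power Bounds}

Choosing the split from the data costs nothing under the null hypothesis.

\begin{proposition}\label{prop:level}{\sc(Type-I error)} The test of Fig.~\ref{fig:proc} has level $\alpha$, whatever the algorithm producing the forecasts.
\end{proposition}

We measure the quality of a forecast $f$ at time $t$ by
\[
I(f)=\avg_{i>t}\frac{r_f(i)^\lambda-1}{\lambda}.
\]
As $\lambda\to0$, this tends to the mean gain in log-likelihood of $f$ over the constant forecast $p$, on the labels still hidden. The next result is the main tool. Its name is borrowed from an analogous identity in coding theory \cite{AKB04}.

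\begin{theorem}\label{thm:area}{\sc(Area theorem)} Let $\psi$ be a test of level $\alpha$ based on $N$ observations. Let $\lambda\in(0,1/2]$, and let $N_1,T$ be integers with $(1+\lambda)N\le N_1<T$. There are forecasts $f_t$ at times $t=0,\ldots,N_1-1$ such that, for all $(H,G)$,
\[
\PP_{H,G}\Big\{\sum_{t<N_1}I(f_t)\geq(1-2\lambda)\log\frac1\alpha\Big\}\geq\EE_{H,G}[\psi]-C\sqrt{\frac{T}{T-N_1}}\;\alpha^{\lambda^2/C},
\]
where $C$ depends only on $p$.
\end{theorem}

The test $\psi$ sees only $N$ points, whereas each $f_t$ must score all the hidden ones, and the area must be collected by time $N_1\approx N$ rather than $T$. The proof meets both demands with a single prior on the labellings of the pooled sample, whose marginal likelihood ratio on a random subsample is large whenever $\psi$ rejects there, up to a small probability. We can now state the main result.

\begin{theorem}\label{thm:upper}{\sc(Every test is matched)} Consider one of the following families of tests, with its constant $c$:
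\begin{itemize}
\item[(i)] the tests of Fig.~\ref{fig:proc}, with $k=1$ and $c=e/(e-1)$;
\item[(ii)] the $k$-split tests, with $c=c_k$;
\item[(iii)] the prescheduled $k$-split tests, with $c=(k+1)/k$.
\end{itemize}
There is a constant $C$, depending only on $p$ and $k$, with the following property. Let $\psi$ be any test of level $\alpha\in(0,1)$ based on $N$ observations, on any measurable space, and let $\varepsilon\in(0,1/2]$. Then the family contains a test $\Psi$ of level $\alpha$, based on $T=\lceil(1+\varepsilon)cN\rceil$ observations and on linear rank statistics, such that
\begin{equation}\label{eq:main}
\EE_{H,G}[\Psi]\geq\EE_{H,G}[\psi]-C\varepsilon^{-3}\alpha^{\varepsilon^3/C}\qquad\text{for all }(H,G).
\end{equation}
\end{theorem}

The test that never rejects is counted as a degenerate member of each family. The error term does not involve $N$, $\mathcal Z$, $\psi$ or $(H,G)$, and it vanishes as $\alpha\to0$ even with $\varepsilon=L^{-1/4}$.

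\begin{remark}{\sc(Minimax testing)} Take any class of alternatives, such as a separated H\"older class, a class of sparse shifts, or the classes of \cite{CLV23}. Suppose that some test of level $\alpha$ has type-II error at most $\gamma$ on this class with $N^*$ observations. By (i), a test of Fig.~\ref{fig:proc} has type-II error at most $\gamma+C\alpha^{1/C}$ with $\lceil1.59N^*\rceil$ observations, where $C$ depends only on $p$. The ranking step therefore adds no dependence on the dimension to that of the testing problem itself.
\end{remark}

\begin{remark}{\sc(Computation)} The stopping rule can be wrapped around any algorithm at the cost of $J$ fits, and $J$ is of order $1/\varepsilon$ in the proof. The forecasts of Theorem \ref{thm:area}, however, are built from $\psi$ by a concave program of exponential size. Our results concern sample size and not running time.
\end{remark}

\section{Least Favorable Problems - Sharpness of the Constants}\label{sec:lower}

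We now build problems with a prescribed learning curve. Consider a step function
\[
\omega(t)=\sum_{j=1}^\nu v_j\,\II\{t\geq a_j\},\qquad v_j>0,\quad v_0:=1-\sum_{j=1}^\nu v_j\geq0,\quad a_j\in[0,1).
\]
Each observation belongs to an observed stratum $\sigma\in\{0,\ldots,\nu\}$, with $\PP\{\sigma=j\}=v_j$ under both distributions. In stratum $0$ it has no other feature. In stratum $j\geq1$ it has $M_j=\lceil\exp(Nhv_ja_j)\rceil$ binary features. Feature number $\theta_j$ equals the label, and the others are independent Bernoulli$(p)$ variables. This defines a pair $(H_\theta,G_\theta)$ for each $\theta=(\theta_1,\ldots,\theta_\nu)$. The value of $M_j$ is chosen so that about $a_jN$ labels are needed to identify $\theta_j$.

\begin{proposition}\label{prop:curve}{\sc(Prescribed learning curves)} Fix $\omega$ as above and $\tau,\delta>0$, and let $N\to\infty$.
\begin{itemize}
\item[(i)] There are tests based on $N$ observations, of level $\exp\{-Nh(\int_0^1\omega-\delta)\}$, whose power tends to $1$ uniformly in $\theta$.
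\item[(ii)] Let $T=\lceil\tau N\rceil$ and let $\theta$ be uniformly distributed. With probability tending to $1$, uniformly over learners, every held-out $p$-value $P$ of every block $(t,t']$ satisfies
\[
\log(1/P)\le h\,(t'-t)\,\omega(t/N+\delta)+\delta N .
\]
\end{itemize}
\end{proposition}

\begin{theorem}\label{thm:lower}{\sc(Lower bounds)} Let $k\geq1$. Consider one of the following families, with a constant $\tau>0$:
\begin{itemize}
\item[(i)] the $k$-split tests, with $\tau<c_k$;
\item[(ii)] the prescheduled $k$-split tests, with $\tau<(k+1)/k$;
\item[(iii)] the inductive $k$-split tests, with $\tau<2$.
\end{itemize}
There are levels $\alpha_N\to0$, finite classes $\mathcal P_N$ of alternatives on finite spaces, and tests $\psi_N$ of level $\alpha_N$ based on $N$ observations, such that
\[
\min_{(H,G)\in\mathcal P_N}\EE_{H,G}[\psi_N]\to1\qquad\text{and}\qquad\sup_\Psi\min_{(H,G)\in\mathcal P_N}\EE_{H,G}[\Psi]\to0 .
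\]
The supremum is over the tests of the family of level $\alpha_N$ based on $\lceil\tau N\rceil$ observations.
\end{theorem}

To summarize, call $c$ \textit{achievable} by a family if the following holds for all $\varepsilon\in(0,1/2]$ and $\gamma>0$, and all $\alpha$ below a threshold depending only on $(\varepsilon,\gamma)$. For every test of level $\alpha$, on any space and based on any number $N$ of observations, the family contains a test of level $\alpha$ based on $\lceil(1+\varepsilon)cN\rceil$ observations whose power is nowhere smaller by more than $\gamma$. The \textit{efficiency} of the family is the supremum of $1/c$ over achievable $c$. As with Bahadur efficiency, the level tends to zero. Unlike it, the comparison is uniform over alternatives, so the time spent learning counts.

\begin{corollary}\label{cor:eff}{\sc(Exact efficiencies)} For every $p\in(0,1)$ and $k\geq1$, the efficiency of $k$-split tests is $1-1/\mu(k)$, and that of prescheduled $k$-split tests is $k/(k+1)$. The tests of Fig.~\ref{fig:proc} have efficiency $1-1/e$. Inductive $k$-split tests have efficiency at most $1/2$.
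\end{corollary}

This follows at once from Theorems \ref{thm:upper} and \ref{thm:lower}. Some values are shown in Table \ref{tab:eff}. For large $k$, choosing the blocks from the data halves the loss.

\begin{table}[ht]
\centering
\begin{tabular}{l|cccc|c}
\hline
Number of rankings $k$&1&2&3&4&$k\to\infty$\\\hline
Blocks fixed in advance&0.500&0.667&0.750&0.800&$1-(1+o(1))/k$\\
Blocks chosen from the data&0.632&0.786&0.850&0.885&$1-(1+o(1))/(2k)$\\\hline
\end{tabular}
\caption{Efficiency of ranking-based rank tests relative to all two-sample tests.}\label{tab:eff}
\end{table}

\section{Conclusion}\label{sec:concl}

At small levels, whatever any test detects can be confirmed by one held-out ROC curve, with about $58\%$ more observations, and this figure is exact in the worst case. A split fixed in advance may require twice the data, and so may a learner that ignores the unlabelled test points.

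Several questions remain open. We do not know the exact constants at a fixed level such as $\alpha=0.05$, where the bound \eqref{eq:main} is uninformative. For $k\geq2$, our optimal test selects its blocks with hindsight and pays a negligible Bonferroni correction, and we do not know the efficiency when all splits must be stopping times. The lower bounds assume that labels are unveiled in random order, so they do not cover a learner that chooses which labels to see. Finally, it would be useful to have a version of Theorem \ref{thm:area} that runs in polynomial time when $\psi$ does.

\appendix

\section{Properties of the Shuffled Sample}

Write $\bin_s(j)=\binom sjp^j(1-p)^{s-j}$ and $n_B=\sum_{i\in B}\xi_i$. We use three standard estimates.

First, a sum $S$ of independent Bernoulli variables with total variance $v$ satisfies
\begin{equation}\label{eq:A1}
\max_j\PP\{S=j\}\le v^{-1/2}.
\end{equation}
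This follows by Fourier inversion from $|\EE e^{\mathrm ixS}|\le\exp(-2v\sin^2(x/2))$.

Second, the entropy bound on binomial coefficients (\cite{CT06}, Lemma 17.5.1) gives $\bin_s(j)\geq(2s)^{-1/2}e^{-s\,\mathrm{KL}(j/s\|p)}$. Bounding the Kullback--Leibler divergence by the $\chi^2$ divergence, we get
\begin{equation}\label{eq:A2}
\bin_s(j)\geq\frac1{\sqrt{2s}}\exp\Big\{-\frac{(j-ps)^2}{p(1-p)s}\Big\}\qquad(0\le j\le s).
\end{equation}

Third, for a deterministic block $B$ and $x>0$,
\begin{equation}\label{eq:A3}
\PP\{|n_B-p|B||\geq x\}\le2e^2\exp(-x^2/|B|).
\end{equation}
This follows from Hoeffding's inequality for sampling without replacement \cite{Hoe63}, since $|\EE n_B-p|B||\le1$ and $2(x-1)_+^2\geq x^2-2$.

In the \textit{i.i.d.\ model}, the pairs $(Z_i,\xi_i)$ are independent, $\xi_i$ is Bernoulli$(p)$, and $Z_i$ has law $G$ or $H$ according as $\xi_i=1$ or $0$. The shuffled sample has the law of this model conditioned on $\sum_i\xi_i=\lfloor pT\rfloor$. By \eqref{eq:A2}, the conditioning event has probability at least $1/(C\sqrt T)$, with $C$ depending only on $p$. Under $\cH_0$, the labels of the shuffled sample are independent of the points, and uniform among the vectors with $\lfloor pT\rfloor$ ones.

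\section{Technical Proofs}

\subsection{Proof of Proposition \ref{prop:stair}}\label{app:stair}

Put $t(x)=(\mu(k)-\mu(x))/(\mu(k)-1)$. This function decreases from $1$ to $0$ on $[0,k]$ and equals $c_k$ for $x<0$. By \eqref{eq:mu}, $\mu'(x)=\mu(x)-\mu(x-1)$ for non-integer $x$. Hence $-t'(x)=t(x-1)-t(x)$.

(i) For $y\in(0,1)$, take $t_j=t(k-j+y)$ for $j=1,\ldots,k+1$. Then
\begin{equation}\label{eq:quad}
\int_0^1\sum_{j=1}^k(t_{j+1}-t_j)\,\omega(t_j)\,\dd y=\int_0^k-t'(x)\,\omega(t(x))\,\dd x=\int_0^1\omega,
\end{equation}
so some value of $y$ is suitable.

(ii) Define $\omega_k(t(x))=\mu(k-x)/\mu(k)$ for $x\in[0,k]$, and $\omega_k=1$ on $[1,\infty)$. Replacing $t_j$ by $\min(t_j,1)$ for all $j\le k$ does not decrease the sum. We may thus write $t_{k+1-j}=t(x_j)$ with $x_0<0\le x_1\le\dots\le x_k\le k$. Up to a fixed positive factor, the sum is
\[
\sum_{j=1}^kg(x_{j-1},x_j),\qquad\text{where }g(x,x')=(\mu(x')-\mu(x))\,\mu(k-x').
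\]
Let $U(x)=\int_{(-\infty,x]}\mu(k-1-z)\,\dd\mu(z)$, where $\dd\mu$ includes the unit atom at $0$. For $x\le x'$,
\[
g(x,x')-U(x')+U(x)=\int_{(x,x']}\{\mu(k-x')-\mu(k-1-z)\}\,\dd\mu(z).
\]
The integrand is nonpositive for $z\le x'-1$ and nonnegative for $z\geq x'-1$. The left side is therefore largest at $x=x'-1$, where it equals $\Gamma(x')$, with
\[
\Gamma(x)=(\mu(x)-\mu(x-1))\,\mu(k-x)-U(x)+U(x-1).
\]
The function $\Gamma$ is continuous on $[0,k]$, because its two jumps at $x=1$ cancel. At non-integer points,
\[
\Gamma'(x)=\mu'(x)\{\mu(k-x)-\mu(k-x-1)-\mu'(k-x)\}=0 .
\]
So $\Gamma$ is constant, and $\sum_jg(x_{j-1},x_j)\le U(k)+k\Gamma$. Since $U$ is constant on $[k-1,\infty)$, equality holds when $x_j=j-1+y$ with $y\in(0,1)$. All the staircases used in (i) are thus maximal for $\omega_k$. By \eqref{eq:quad}, their common value is $\int_0^1\omega_k$.\qed

\subsection{Proof of Proposition \ref{prop:level}}

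Let $B=(t,t']$, and let $f$ be a forecast at a time $u\le t$ with values in $(0,1)$. Under $\cH_0$, given $\cF_t$ and $n_B$, all arrangements of the labels of $B$ are equally likely. Hence
\begin{equation}\label{eq:valid}
\PP_{\cH_0}\{P_B(f)\le x\mid\cF_t\}\le x\qquad(0\le x\le1).
\end{equation}
The event that the procedure stops at step $a$ belongs to $\cF_{(a+1)\Delta}$. Apply \eqref{eq:valid} to $B_a$ on this event and sum over $a$.\qed

\subsection{Two Lemmas on Forecasts}

Let $\cG_t$ be generated by the two original samples, the seed and the first $t$ draws of the shuffle. Let $f$ be a forecast at time $t$. By its equivariance, given $\cG_t$, the sequence $(r_f(i))_{i>t}$ is a uniformly random ordering of a known list of numbers in $[0,\kappa]$. In particular $I(f)$ is $\cG_t$-measurable.

\begin{lemma}\label{lem:exp} For any $(H,G)$, any forecast $f$ at time $t$ and any deterministic block $B\subset(t,T]$,
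\begin{align}
\EE\big[\exp\{\lambda(\Lambda_B(f)-|B|\,I(f))\}\mid\cG_t\big]&\le1,\label{eq:up}\\
\EE\big[\exp\{\lambda(\rho\,|B|\,I(f)-\Lambda_B(f^\flat))\}\mid\cG_t\big]&\le1.\label{eq:down}
\end{align}
\end{lemma}

\begin{proof}
By Maclaurin's inequality, the expected product of $s$ draws without replacement from a list of nonnegative numbers is at most the $s$-th power of their mean. The mean of $r_f^\lambda$ is $1+\lambda I(f)\le e^{\lambda I(f)}$, which gives \eqref{eq:up}.

Next, $r_{f^\flat}=1+\rho(r_f-1)$. Thus \eqref{eq:down} follows in the same way once we show that
\[
d(r):=1-\rho(r^\lambda-1)-(1+\rho(r-1))^{-\lambda}\geq0\qquad(0\le r\le\kappa).
\]
We have $d(1)=0$ and $d'(r)=\lambda\rho\{(1+\rho(r-1))^{-1-\lambda}-r^{\lambda-1}\}$. This has the sign of $r^\beta-1-\rho(r-1)$. The latter function is concave and vanishes at $1$ and $\kappa$. It is therefore nonpositive on $[0,1]$ and nonnegative on $[1,\kappa]$, so $d$ is smallest at $1$.
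\end{proof}

\begin{lemma}\label{lem:pval} Let $g=f^\flat$ for a forecast $f$ at time $t$, and let $B\subset(t,T]$ be a block. Then
\[
P_B(g)\le\sqrt{\frac2{\lambda p(1-p)}}\;\exp\Big\{\frac{(n_B-p|B|)^2}{p(1-p)|B|}-\Lambda_B(g)\Big\}.
\]
\end{lemma}

\begin{proof}
Over the rearrangements of the labels of $B$, the quantity $\Lambda_B(g)$ differs from the rank statistic by a constant. By Markov's inequality, $P_B(g)e^{\Lambda_B(g)}$ is at most the mean of $e^{\Lambda_B(g)}$ over these rearrangements. This mean is $\PP\{S=n_B\}/\bin_{|B|}(n_B)$, where $S$ is a sum of independent Bernoulli$(g(i))$ variables, $i\in B$. By concavity, $g(i)(1-g(i))\geq(1-\rho)p(1-p)\geq\lambda p(1-p)$. Apply \eqref{eq:A1} and \eqref{eq:A2}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:area}}

Let $F=pG+(1-p)H$. Since $G\le\kappa F$ and $H\le\kappa F$, we have $\EE_{H,G}[\psi]\le\kappa^N\alpha$. Hence
\begin{equation}\label{eq:smallN}
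\text{either}\quad N\geq\frac{L}{2\log\kappa},\qquad\text{or}\quad\EE_{H,G}[\psi]\le\sqrt\alpha\ \text{ for all }(H,G).
\end{equation}
In the second case there is nothing to prove, so we assume the first.

\medskip\noindent{\bf Step 1: symmetrization.} Given $N_1$ points $z$ with labels $y$, let $\widetilde\psi(z,y)$ be the mean of $\psi$ over all ordered selections of $n$ positive and $m$ negative points. Set $\widetilde\psi=0$ if there is no such selection. Let $A_0=(0,N_1]$ and $\widetilde\psi_0=\widetilde\psi(Z_{A_0},\xi_{A_0})$. A selection exists as soon as $|n_{A_0}-pN_1|\le(N_1-N)/\kappa$. Given labels for which one exists, $\widetilde\psi_0$ has mean $\EE_{H,G}[\psi]$. Since $(N_1-N)^2/N_1\geq\lambda^2N/2$, the bounds \eqref{eq:A3} and \eqref{eq:smallN} give
\begin{equation}\label{eq:power}
\EE[\widetilde\psi_0]\geq\EE_{H,G}[\psi]-C\alpha^{\lambda^2/C}.
\end{equation}

With respect to the i.i.d.\ model, $(Z_i,\xi_i)_{i\in A_0}$ has density
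\[
\frac{\bin_{T-N_1}(\lfloor pT\rfloor-n_{A_0})}{\bin_T(\lfloor pT\rfloor)}\le C_0:=C\sqrt{\frac T{T-N_1}},
\]
by \eqref{eq:A1} and \eqref{eq:A2}. In that model the points are i.i.d.\ with law $F$, and $\psi$ has level $\alpha$. So, for each deterministic $y$,
\begin{equation}\label{eq:null}
\EE[\widetilde\psi(Z_{A_0},y)]\le C_0\alpha .
\end{equation}

\medskip\noindent{\bf Step 2: one prior for all subsamples.} Let $Q$ be a probability distribution on $\{0,1\}^T$. For a set $A\subset\{1,\ldots,T\}$ of size $N_1$ and $y\in\{0,1\}^A$, put $R_Q(A,y)=Q\{y':y'_A=y\}/\pi(y)$. Define
\[
\Phi(Q)=\avg_{|A|=N_1}\ \sum_{y\in\{0,1\}^A}\pi(y)\,\widetilde\psi(Z_A,y)\,\log(1+R_Q(A,y)).
\]
This function is continuous and concave on a simplex, and it does not involve the true labels. From now on, $Q$ is its maximizer of least Euclidean norm. Being unique, $Q$ is equivariant under permutations of $Z_1,\ldots,Z_T$. It is measurable, as the limit when $l\to\infty$ of the maximizer of $\Phi-\|\cdot\|^2/l$.

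We use the first-order condition, as one does for log-optimal portfolios (\cite{CT06}, Chapter 16). The derivative of $\Phi$ at $Q$, in the direction of the point mass at the true labelling $\xi$, is nonpositive. That is,
\[
\avg_A\frac{\widetilde\psi(Z_A,\xi_A)}{1+R_Q(A,\xi_A)}\le\avg_A\sum_y\pi(y)\widetilde\psi(Z_A,y)\frac{R_Q(A,y)}{1+R_Q(A,y)}\le\avg_A\sum_y\pi(y)\widetilde\psi(Z_A,y).
\]
Take expectations. By exchangeability and equivariance, all sets $A$ contribute equally. With $R=R_Q(A_0,\xi_{A_0})$, the bound \eqref{eq:null} yields $\EE[\widetilde\psi_0/(1+R)]\le C_0\alpha$. Therefore
\begin{equation}\label{eq:R}
\PP\{\log R\geq(1-\lambda)L\}\geq\EE[\widetilde\psi_0]-\EE[\widetilde\psi_0\,\II\{R<\alpha^{\lambda-1}\}]\geq\EE[\widetilde\psi_0]-2C_0\alpha^\lambda .
\end{equation}

\medskip\noindent{\bf Step 3: the forecasts.} For $i>t$, let
\[
f_t(i)=Q\{y_i=1\mid y_1=\xi_1,\ldots,y_t=\xi_t\},
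\]
with $f_t(i)=p$ if the condition has $Q$-probability zero. This is a forecast at time $t$. On $\{R>0\}$ the chain rule gives $R=\prod_{t<N_1}r_{f_t}(t+1)$. Apply \eqref{eq:up} to $f_t$ and $B=\{t+1\}$, successively for $t=N_1-1,\ldots,0$. We obtain
\[
\EE\Big[R^\lambda\exp\Big\{-\lambda\sum_{t<N_1}I(f_t)\Big\}\Big]\le1 .
\]
By Markov's inequality, $\sum_{t<N_1}I(f_t)\geq\log R-\lambda L$ with probability at least $1-\alpha^{\lambda^2}$. Together with \eqref{eq:power} and \eqref{eq:R}, this proves the theorem.\qed

\subsection{Proof of Theorem \ref{thm:upper}}

\noindent{\bf Parameters.} Note that $1<c\le2$. Let $J=k\lceil C_1/\varepsilon\rceil$ and $\lambda=1/J$, where $C_1$ is a large constant depending only on $(p,k)$. The constants implied by $O(\cdot)$ below depend only on $(p,k)$, and not on $C_1$. We choose $C_1$ so that each term $O(\lambda)$ is at most $\varepsilon/4$.

By taking $C$ large in \eqref{eq:main}, we may assume that $L/J^3$ exceeds any prescribed constant depending on $(p,k)$. Indeed, otherwise the error term exceeds $1$ and the test that never rejects is suitable. For the same reason we may assume the first case of \eqref{eq:smallN}, so that $N\geq J^2$. Set
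\[
\Delta=\lceil(1+\lambda)N/J\rceil,\qquad N_1=J\Delta,\qquad K=\lfloor T/\Delta\rfloor,\qquad\eta=\lambda^2L .
\]
Then $(1+\lambda)N\le N_1\le(1+2\lambda)N\le T/c$. Also $K\geq(1+\varepsilon)cJ-7$, whence
\begin{equation}\label{eq:K}
(1+\varepsilon/2)\,cJ+k+2\le K\le4J .
\end{equation}
Take the forecasts $f_t$ of Theorem \ref{thm:area} and average them over windows, as in the usual online-to-batch conversion (see \cite{YB99}). For $a=1,\ldots,J$, put
\[
g_a=\avg_{(a-1)\Delta\le t<a\Delta}f_t^\flat,\qquad I_a=\sum_{(a-1)\Delta\le t<a\Delta}I(f_t).
\]
Restricted to $i>a\Delta$, the family $g_a$ is a forecast at time $a\Delta$. Shrinking is affine, so Lemma \ref{lem:pval} applies to $g_a$ and to averages of the $g_a$.

\medskip\noindent{\bf The good event.} Call $(b\Delta,b'\Delta]$, with $1\le b<b'\le K$, a \textit{grid block}. Let $\mathcal E$ be the event on which the following hold, for all $a\le J$:
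\begin{itemize}
\item[(E1)] $I_1+\dots+I_J\geq(1-2\lambda)L$.
\item[(E2)] $\Lambda_B(g_a)\geq\rho(b'-b)I_a-\eta$ for every grid block $B=(b\Delta,b'\Delta]$ with $b\geq a$.
\item[(E3)] $\Lambda_{V_a}(g_a)\le\Delta I(g_a)+\eta$ and $\Lambda_{B_a}(g_a^\flat)\geq\rho|B_a|I(g_a)-\eta$.
\item[(E4)] $(n_B-p|B|)^2\le p(1-p)|B|\lambda L$ for every grid block $B$ and for $B=B_a$.
\end{itemize}
For (E2), concavity of the logarithm gives
\[
\rho(b'-b)I_a-\Lambda_B(g_a)\le\avg_{(a-1)\Delta\le t<a\Delta}\big\{\rho|B|I(f_t)-\Lambda_B(f_t^\flat)\big\}.
\]
By convexity of the exponential, \eqref{eq:down} and Markov's inequality, each inequality in (E2) fails with probability at most $e^{-\lambda\eta}=\alpha^{\lambda^3}$. Lemma \ref{lem:exp} gives the same bound for each inequality in (E3). By \eqref{eq:A3}, each inequality in (E4) fails with probability at most $2e^2\alpha^{p(1-p)\lambda}$. There are $O(J^3)$ inequalities in all. Since $T/(T-N_1)\le c/(c-1)$, Theorem \ref{thm:area} yields
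\[
\PP_{H,G}(\mathcal E)\geq\EE_{H,G}[\psi]-C\varepsilon^{-3}\alpha^{\varepsilon^3/C}.
\]
Moreover, on $\mathcal E$, Lemma \ref{lem:pval} and the size of $L$ give
\begin{equation}\label{eq:conv}
\log(1/P_B(g))\geq\Lambda_B(g)-2\lambda L
\end{equation}
for the blocks in (E4) and all the forecasts $g$ used below. It remains to find, in each family, a test of level $\alpha$ that rejects on $\mathcal E$.

Suppose that $\mathcal E$ holds, and write $I_a^+=\max(I_a,0)$. In cases (i) and (ii), apply Proposition \ref{prop:stair}(i) to $\omega(t)=I^+_{\lfloor Jt\rfloor+1}$. We get $0\le x_1<\dots<x_k<J$ such that, with $x_{k+1}=cJ$ and $a_j=\lfloor x_j\rfloor+1$,
\begin{equation}\label{eq:sched}
\sum_{j=1}^k(x_{j+1}-x_j)\,I^+_{a_j}\geq(1-2\lambda)L .
\end{equation}

\medskip\noindent{\bf Case (i).} Run Fig.~\ref{fig:proc} with the forecasts $g_a$. The level is $\alpha$ by Proposition \ref{prop:level}. On $\mathcal E$, consider $a=a_1$, for which $I_a>0$ by \eqref{eq:sched}. By \eqref{eq:K},
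\[
K\geq|B_a|/\Delta\geq K-a-1\geq(1+\varepsilon/2)(cJ-x_1).
\]
Then (E2), applied to $V_a$, and \eqref{eq:sched} give
\[
\frac{|B_a|}\Delta\Lambda_{V_a}(g_a)\geq\rho(1+\varepsilon/2)(1-2\lambda)L-K\eta\geq(1+\varepsilon/2-O(\lambda))L .
\]
So \eqref{eq:stop} holds at $a_1$, and the procedure stops. Now let $a$ be the step at which it stops. By (E3) and \eqref{eq:stop},
\[
\Lambda_{B_a}(g_a^\flat)\geq\rho\frac{|B_a|}\Delta\big(\Lambda_{V_a}(g_a)-\eta\big)-\eta\geq\rho(1+\varepsilon/4)L-(K+1)\eta .
\]
By \eqref{eq:conv}, $\log(1/P_{B_a}(g_a^\flat))\geq(1+\varepsilon/4-O(\lambda))L\geq L$, and the test rejects.

\medskip\noindent{\bf Case (ii).} Reject if there are integers $1\le b_1<\dots<b_{k+1}\le K$ and $1\le a_j\le\min(b_j,J)$ such that
\begin{equation}\label{eq:prod}
\prod_{j=1}^kP_j\le\alpha^{1+\varepsilon/4},\qquad\text{where }P_j=P_{(b_j\Delta,\,b_{j+1}\Delta]}(g_{a_j}).
\end{equation}
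This has the form required by Definition \ref{def:split}. To check the level, fix the integers. Each $P_j$ is $\cF_{b_{j+1}\Delta}$-measurable, and \eqref{eq:valid} gives $\EE_{\cH_0}[P_j^{\lambda-1}\mid\cF_{b_j\Delta}]\le1/\lambda$. By Markov's inequality and a union bound, the type-I error is at most
\[
K^{2k+1}J^k\alpha^{(1+\varepsilon/4)(1-\lambda)}\le\alpha^{1+\varepsilon/4-O(\lambda)}\le\alpha .
\]
On $\mathcal E$, take the $a_j$ of \eqref{eq:sched} and $b_j=\lceil(1+\varepsilon/2)x_j\rceil+j$. Then $a_j\le b_j$ and $b_{j+1}-b_j\geq(1+\varepsilon/2)(x_{j+1}-x_j)$. Also $b_{k+1}\le K$ by \eqref{eq:K}. From (E2), \eqref{eq:conv} and $P_j\le1$,
\[
\sum_{j=1}^k\log\frac1{P_j}\geq\sum_{j=1}^k\big\{\rho(b_{j+1}-b_j)I^+_{a_j}-\eta-2\lambda L\big\}\geq(1+\varepsilon/2-O(\lambda))L .
\]
So the test rejects.

\medskip\noindent{\bf Case (iii).} Let $D=\lfloor K/(k+1)\rfloor$, so that $D\geq(1+\varepsilon/2)J/k$ by \eqref{eq:K}. For $j=1,\ldots,k$, let $\bar g_j$ be the mean of the $g_a$ over $(j-1)J/k<a\le jJ/k$. It is available before the deterministic block $\bar B_j=(jD\Delta,(j+1)D\Delta]$. Reject if $\prod_jP_{\bar B_j}(\bar g_j)\le\alpha^{1+\varepsilon/4}$. The level is checked as for \eqref{eq:prod}. On $\mathcal E$, concavity, (E2) and (E1) give
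\[
\sum_{j=1}^k\Lambda_{\bar B_j}(\bar g_j)\geq\rho\frac{kD}J\sum_{a=1}^JI_a-k\eta\geq(1+\varepsilon/2-O(\lambda))L .
\]
By \eqref{eq:conv}, the test rejects.\qed

\subsection{Proof of Proposition \ref{prop:curve}}\label{app:curve}

(i) Reject if both of the following hold:
\begin{itemize}
\item $\prod_{i:\sigma_i\neq0}\pi(\xi_i)\le\exp\{-Nh(1-v_0-\delta/2)\}$;
\item for some $\theta$, every observation in every stratum $j\geq1$ has its label equal to its feature $\theta_j$.
\end{itemize}
The power does not depend on $\theta$, and it tends to $1$ by the law of large numbers. Under $\cH_0$, given the pooled points, the law of the labels is at most $C\sqrt N\,\pi$. Each $\theta$ prescribes all the labels outside stratum $0$. The conditional type-I error is therefore at most
\[
C\sqrt N\,\prod_{j=1}^\nu M_j\cdot\exp\{-Nh(1-v_0-\delta/2)\}.
\]
Since $\int_0^1\omega=\sum_{j\geq1}v_j(1-a_j)$, this is below the stated level for large $N$.

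\medskip
(ii) We work in the i.i.d.\ model, extending the learner arbitrarily to all label sequences. It is enough to show that the failure probability is $o(T^{-1/2})$ there. In this model, given the strata, all features are independent Bernoulli$(p)$ variables, independent of $\theta$. The labels in stratum $j\geq1$ are copies of feature $\theta_j$. Those in stratum $0$ are independent of everything else.

Let $D=\lceil T^{2/3}\rceil$. Call a binary sequence \textit{balanced} if, for every $l$, the sum of its first $l$ terms is within $D$ of $pl$. By Hoeffding's inequality, for large $T$, an i.i.d.\ Bernoulli$(p)$ sequence of length at most $T$ is unbalanced with probability at most $T^{-5}$. Likewise, with probability $1-O(T^{-5})$,
\begin{equation}\label{eq:lln}
\sum_{i\in B:\,\sigma_i=j}\log\frac1{\pi(\xi_i)}\le hv_j|B|+D\qquad\text{for all blocks $B$ and all strata $j$.}
\end{equation}
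Call stratum $j$ \textit{unlearned at time $t$} if $j=0$ or $a_j>t/N+\delta$, and \textit{learned} otherwise.

\medskip\noindent{\bf Step 1: unlearned strata are balanced.} Fix $u\le t<t'$ and a stratum $j$ that is unlearned at time $t$. List the labels of the points of stratum $j$ in $(t,t']$ in the order given by $\widehat s_u$. We claim that this sequence is unbalanced with probability $O(T^{-5})$. For $j=0$ this is clear, since these labels are independent of $\cF_u$.

For $j\geq1$, let $\cC$ be the set of features that agree with the label at all points $i\le u$ of stratum $j$. Given $\theta$, the strata and the labels, $|\cC|-1$ is binomial with mean $(M_j-1)\prod_{i\le u:\sigma_i=j}\pi(\xi_i)$. Under \eqref{eq:lln}, this mean is at least $\frac12\exp(hv_j\delta N-D)$. By Chebyshev's inequality, $|\cC|\geq T^{12}$ with probability $1-O(T^{-5})$.

Now condition only on the strata and on $(Z_i,\xi_i)_{i\le u}$, which determine $\cC$. The features in $\cC$, read at the points of stratum $j$ in $(t,t']$, form $|\cC|$ independent Bernoulli$(p)$ sequences. Suppose $|\cC|\geq T^{12}$. For a fixed ordering of these points, Hoeffding's inequality shows that the fraction of unbalanced sequences exceeds $2T^{-5}$ with probability at most $\exp(-2|\cC|T^{-10})\le e^{-2T^2}$. So, with probability at least $1-T!\,e^{-2T^2}$, this fraction is at most $2T^{-5}$ for all orderings at once.

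The last event belongs to $\cF_u$. Given $\cF_u$, the ordering is fixed and $\theta_j$ is uniform on $\cC$. This proves the claim. By a union bound, with probability $1-O(T^{-2})$, these sequences are balanced for all $(u,t,t',j)$ and \eqref{eq:lln} holds. We assume this from now on.

\medskip\noindent{\bf Step 2: balanced strata give no evidence.} Let $w$ be the word of $B=(t,t']$ sorted by $\widehat s_u$, with $u\le t$. Let $w^*$ be its restriction to the strata learned at time $t$. By \eqref{eq:lln},
\[
\log(1/\pi(w^*))\le h(t'-t)\,\omega(t/N+\delta)+\nu D .
\]
Let $\mathcal W$ be the set of words that agree with $w$ on the learned strata and are balanced along each unlearned stratum. For large $T$ we have $\sum_{w'\in\mathcal W}\pi(w')\geq\pi(w^*)/2$. Each $w'\in\mathcal W$ satisfies $|C_{w'}-C_w|\le D'$, where $D'=2(\nu+1)D$.

Given $w'\in\mathcal W$, turn its first $D'$ zeros into ones, or all its zeros if there are fewer. Then turn into zeros all the ones after the $n_B$-th. The resulting word $w''$ has
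\[
C_{w''}(l)=\min\{C_{w'}(l)+D',\ l,\ n_B\}\geq C_w(l).
\]
Thus $w''\succeq w$, and $w''$ differs from $w'$ in at most $3D'$ places. Each $w''$ comes from at most $(T+1)^{3D'}$ words $w'$, and each of these has $\pi(w')\le\kappa^{3D'}\pi(w'')$. The $p$-value $P$ of a monotone statistic is at least the fraction of the rearrangements of $w$ that dominate $w$. Hence
\[
P\geq\frac{\sum_{w''\succeq w}\pi(w'')}{\bin_{|B|}(n_B)}\geq\frac{\pi(w^*)}{2\,(\kappa(T+1))^{3D'}} .
\]
Since $D'\log T=o(N)$, the result follows.\qed

\subsection{Proof of Theorem \ref{thm:lower}}

In each case $\delta>0$ is small and fixed, and $N$ is large enough that $T/N\le\tau+\delta$. We show that, under a random alternative from the class, with probability tending to $1$, no permitted choice of blocks gives $\sum_j\log(1/P_j)\geq\log(1/\alpha_N)$. By Definition \ref{def:split}, the average power then tends to $0$ uniformly over the family, and so does the minimal power.

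\medskip
(i) Let $A=\int_0^1\omega_k$. Choose a step function $\omega\le\omega_k$ as in section \ref{sec:lower}, with $\int_0^1\omega\geq A-\delta$. Proposition \ref{prop:curve}(i) provides $\psi_N$ with $\log(1/\alpha_N)=Nh(A-2\delta)$.

Consider at most $k$ disjoint blocks $(t_j,t_j']$. Divide their endpoints by $N$ and shift them by $\delta$, so that they lie in $[0,\tau+2\delta]$. Extend each one to the start of the next, and the last one to $c_k$. Since $\omega_k\geq1/\mu(k)$, Proposition \ref{prop:stair}(ii) gives
\[
\sum_j\frac{t'_j-t_j}N\,\omega(t_j/N+\delta)\le A-\frac{c_k-\tau-2\delta}{\mu(k)}.
\]
By Proposition \ref{prop:curve}(ii), $\sum_j\log(1/P_j)$ is at most $Nh$ times the right side, plus $k\delta N$. For small $\delta$ this is less than $\log(1/\alpha_N)$.

\medskip
(ii) Choose $x,x'$ with $(\tau-1)_+<x<x'<1/k$, and let $A=1-kx'$ and $\delta<x'-x$. For $l=0,\ldots,k$, set
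\[
\omega^{(l)}(t)=\frac{A}{1-lx'}\,\II\{t\geq lx'\}.
\]
Each of these curves is at most $1$ and has integral $A$ over $[0,1]$. Let $\mathcal P_N$ be the union of the $k+1$ associated classes, placed on disjoint spaces. Let $\psi_N$ apply the test of Proposition \ref{prop:curve}(i) for $\omega^{(l)}$ when all points lie in the $l$-th space, and accept otherwise. The level was bounded conditionally on the points, so we may take $\log(1/\alpha_N)=Nh(A-\delta)$.

The $k+1$ intervals $[lx'-\delta,\,lx'+x)$ are disjoint. Given $k$ deterministic blocks, one of these intervals contains none of their starting points $t_j/N$. Draw the alternative from the corresponding class. Only blocks with $t_j/N\geq lx'+x$ have $\omega^{(l)}(t_j/N+\delta)\neq0$. For small $\delta$ we have $\tau+\delta-x<1$, and Proposition \ref{prop:curve}(ii) gives
\[
\sum_j\log\frac1{P_j}\le NhA\,\frac{(\tau+\delta-x-lx')_+}{1-lx'}+k\delta N\le NhA\,(\tau+\delta-x)_++k\delta N .
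\]
As $\tau-x<1$, this is less than $\log(1/\alpha_N)$ for small $\delta$.

\medskip
(iii) We hide $\theta$ in the unlabelled points by Shamir's secret sharing scheme \cite{Sha79}. Take $\nu=1$, $v_0=\delta$ and a prime $q\geq e^{hN}$, and index $M_1=q$ features by the field $\mathbb F_q$. An alternative is given by a polynomial $\chi$ over $\mathbb F_q$ of degree less than $d=\lfloor(1-\delta)\delta N\rfloor$, and $\theta_1=\chi(0)$. Whatever its label, each point of stratum $0$ now carries a \textit{share} $(\zeta,\chi(\zeta))$, with $\zeta$ uniform on $\mathbb F_q\setminus\{0\}$.

Among $N$ observations there are at least $d$ distinct shares with probability tending to $1$. Let $\psi_N$ reject when the shares fit a unique polynomial $\chi$ of degree less than $d$, and the two conditions in Appendix \ref{app:curve}(i) hold with $\theta_1=\chi(0)$. Its power tends to $1$. Since $\theta_1$ is now a function of the points alone, the factor $M_1$ drops out of the level, and we may take $\log(1/\alpha_N)=Nh(1-2\delta)$.

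Now draw $\chi$ uniformly and consider an inductive learner. Declare stratum $1$ unlearned at the times $t\le(1-2\delta)N$. For $u\le t$, the first $u$ points contain fewer than $d$ shares, except with exponentially small probability. Fewer than $d$ shares are independent of $\chi(0)$. The order that $\widehat s_u$ induces on stratum $1$ depends only on these shares, the seed, the strata, the binary features and the first $u$ labels. Given all of these, $\theta_1$ is uniform on $\cC$. Under \eqref{eq:lln}, the conditional mean of $|\cC|-1$ is at least $\frac12\exp(2h\delta N-D)$.

Step 1 of Appendix \ref{app:curve} therefore applies to stratum $1$, with this $\sigma$-field in place of $\cF_u$. It is unchanged for stratum $0$, and so is Step 2. With probability tending to $1$, every held-out $p$-value of every block $(t,t']$ thus satisfies
\[
\log(1/P)\le h(t'-t)\,\II\{t>(1-2\delta)N\}+\delta N .
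\]
The sum over at most $k$ disjoint blocks is at most $Nh(\tau-1+3\delta)_++k\delta N$. Since $\tau<2$, this is less than $\log(1/\alpha_N)$ for small $\delta$.\qed

\end{document}
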